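\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{All Optimal Partial $p$-Wasserstein Matchings on the Line\\ via Point Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given $n$ red and $n$ blue points on the line, the $k$-partial $p$-Wasserstein distance is determined by the cheapest way to form $k$ disjoint red-blue pairs, where a pair costs the $p$th power of its length. Angrick et al.\ (2026) recently showed that, for every integer $p\ge1$, all $n$ of these distances can be computed in $O(p\,n\log^2 n)$ time and $O(n\log n)$ space. Their proof combines an augmented range tree with an analysis of augmenting paths on the line. We give a simpler proof. A single left-to-right sweep assigns a fixed weight to every point. One then repeatedly deletes the lightest pair of neighboring points of different colors, and the total weight deleted in the first $k$ rounds is the optimal cost of $k$ pairs. The running time is unchanged, and the space drops to $O(n)$.
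\end{abstract}

\section{Introduction}

Optimal transport compares two distributions by the cost of moving one onto the other. When the data contain outliers, it is better to move only part of the mass. Since the right amount is rarely known in advance, one asks for the \emph{OT-profile}, the optimal cost as a function of the mass moved~\cite{phatak}.

We consider uniform distributions on a set $R$ of $n$ red points and a set $B$ of $n$ blue points. A \emph{$k$-matching} consists of $k$ disjoint red-blue pairs, and its cost is the sum of the $p$th powers of their lengths. Let $C_k$ be the least cost of a $k$-matching. Up to normalization of the masses, the $k$-partial $p$-Wasserstein distance is $C_k^{1/p}$, so the task is to compute $C_1,\dots,C_n$.

For arbitrary costs, the Hungarian algorithm~\cite{kuhn} produces these values one after another, and can be implemented in $O(n^3)$ time. On the line, Dubbs, Seiler and Magnasco~\cite{dubbs} proved that each step need only consider two unmatched points with no unmatched point between them, which gives $O(n^2)$ time. Chapel and Tavenard~\cite{chapel} obtained $O(n\log n)$ time for $p=1$, but their method remains quadratic for $p>1$. The obstacle, as Angrick et al.~\cite{angrick} point out, is that the $n$ optimal matchings may together use $\Theta(n^2)$ different pairs.

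Angrick et al.\ overcame this obstacle with the fast Fourier transform (FFT). To our knowledge, theirs is the only earlier proof of a near-linear bound for $p>1$. It has two parts. The first is a range tree with three tables per node, from which a recursive query assembles the matching cost of an interval. The second maintains the current matching as a family of merging intervals, and locates the cheapest augmenting path relative to this family. This leads us to ask:

\emph{Can the same bound be proved without the range tree and without locating augmenting paths?}

A small example shows our approach. Take $p=2$ and points at $0,3,5,9$, colored red, blue, red, blue. Give them the weights $0,9,-5,21$. The three neighboring pairs then weigh $9$, $4$ and $16$, exactly their costs. Delete the lightest of them, the middle one. The outer points become neighbors and weigh $21$ together. The accumulated weights $4$ and $4+21=25$ are $C_1$ and $C_2$.

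\subsection{Our Contribution}

We prove the main theorem of~\cite{angrick} (Theorem~1.1 there), with the space bound improved from $O(n\log n)$ to $O(n)$.

\begin{theorem}[$k$-partial $p$-Wasserstein Distance]\label{thm:main}
Given $n$-point sets $B,R\subset\mathbb{R}$ and an integer $p\ge1$, one can compute $C_1,\dots,C_n$, and hence all $k$-partial $p$-Wasserstein distances, in $O(p\,n\log^2 n)$ time and $O(n)$ space.
\end{theorem}

Call an interval $I$ \emph{balanced} if it contains equally many red and blue points, and let $w^p(I)$ be the least cost of a perfect matching of these points. The following theorem takes the place of the range tree.

\begin{theorem}\label{thm:weights}
In $O(p\,n\log^2 n)$ time and $O(n)$ space, one can assign a real weight to each point so that, for every balanced interval $I$, the points in $I$ have total weight $w^p(I)$.
\end{theorem}

We prove Theorem~\ref{thm:weights} in Section~\ref{sec:weights}, by one loop over one array. Storing prefix sums of the weights also gives the data structure of~\cite[Theorem~1.2]{angrick} in linear space: a query is two binary searches and a subtraction.

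In Section~\ref{sec:algorithm}, the weights turn the matching problem into the problem of finding a lightest set of points whose maximal intervals are balanced. The greedy rule follows at once. We need no counterpart of the interval representation of~\cite{angrick} and its four properties, or of the rerouting argument that confines a cheapest augmenting path between its endpoints~\cite[Lemma~3.3]{angrick}.

{\bf Relation to earlier work.}
Our algorithm selects the same kind of steps as those of~\cite{dubbs,chapel,angrick}, and uses a heap as in~\cite{chapel,angrick}. Chapel and Tavenard~\cite{chapel} already work with nested sets of matched points, and express the cost of a balanced interval as a difference of cumulative costs. The existence of the weights is thus implicit in their work. From~\cite{angrick} we take the grouping of pairs by shift, and the use of the binomial expansion and the FFT between the two halves of a range. Observation~\ref{obs:cut} is a one-endpoint form of the argument in their Lemma~2.1, and the exchange in Lemma~\ref{lem:lightest} is their Observation~3.2. Accumulating dyadic block products during a sweep is the standard technique of on-line multiplication~\cite{fischer,hoeven}; see also~\cite{funakoshi} for convolutions over non-rectangular regions. What we add is that one such sweep yields all the cumulative costs directly, and that their increments give a short correctness proof for the greedy algorithm.

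{\bf Model of computation.}
As is implicit in~\cite{angrick}, a real number takes unit space and an exact arithmetic operation takes unit time. Apart from sorting and binary heaps, we use one result without proof: by the FFT~\cite{cooley}, two polynomials of degree less than $\ell$ can be multiplied in $O(\ell\log(2\ell))$ time and $O(\ell)$ space.

\section{Point Weights for Balanced Interval Matching}\label{sec:weights}

In this section we prove Theorem~\ref{thm:weights}. Sort the points, ordering a coinciding red and blue point arbitrarily, and name them $1,\dots,2n$. Their coordinates are $x_1\le\dots\le x_{2n}$; after a translation, all are positive. Let $r_1<\dots<r_n$ be the names of the red points and $b_1<\dots<b_n$ those of the blue points. From now on, an \emph{interval} is a set $(s,t]=\{s+1,\dots,t\}$, and a \emph{pair} consists of a red and a blue point.

Recall that matching equally many red and blue points in order is optimal. Indeed, if $\alpha\le\alpha'$ and $\beta\le\beta'$, then $\alpha-\beta$ and $\alpha'-\beta'$ lie between $\alpha-\beta'$ and $\alpha'-\beta$ and have the same sum. By convexity,
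\[
|\alpha-\beta|^p+|\alpha'-\beta'|^p\le|\alpha-\beta'|^p+|\alpha'-\beta|^p,
\]
so undoing an inversion never raises the cost.

{\bf The weights.}
The \emph{shift} of the pair $(r_i,b_j)$ is $j-i$. For $0\le t\le 2n$, let $h(t)$ be the number of blue points minus the number of red points in $(0,t]$.

\begin{observation}\label{obs:cut}
A pair of shift $h(t)$ has either both or neither of its points in $(0,t]$.
\end{observation}
\begin{proof}
If $(0,t]$ contains $m$ red points, it contains $m+h(t)$ blue points. Thus $r_i\le t$ and $b_{i+h(t)}\le t$ are both equivalent to $i\le m$.
\end{proof}

Let $F(t)$ be the total cost of the pairs of shift $h(t)$ contained in $(0,t]$; in particular, $F(0)=0$. The \emph{weight} of point $t$ is
\[
g(t)=F(t)-F(t-1),
\]
and the weight of a set $S$ of points is $g(S)=\sum_{t\in S}g(t)$.

\begin{lemma}\label{lem:additive}
Every balanced interval $I=(s,t]$ satisfies $g(I)=w^p(I)$.
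\end{lemma}
\begin{proof}
As $I$ is balanced, $h(s)$ and $h(t)$ have a common value $d$. By Observation~\ref{obs:cut} applied at $s$, the difference $F(t)-F(s)=g(I)$ is the total cost of the pairs of shift $d$ contained in $I$. If the red points of $I$ are $r_i,\dots,r_{i'}$, its blue points are $b_{i+d},\dots,b_{i'+d}$. So these pairs match the points of $I$ in order.
\end{proof}

{\bf Computing the weights.}
We keep one array $D[-n],\dots,D[n]$, initially zero. For $t=1,\dots,2n$, let $\ell$ be the largest power of two dividing $t$, and do the following.
\begin{compactenum}
\item \textbf{Add.} For every pair with one point in $(t-\ell,t]$ and the other in $(t,t+\ell]$, add its cost to $D[d]$, where $d$ is its shift. (There are no points beyond $2n$.)
\item \textbf{Read.} Record $D[h(t)]$.
\end{compactenum}

\begin{lemma}\label{lem:sweep}
The value recorded in iteration $t$ is $F(t)$.
\end{lemma}
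\begin{proof}
As $t$ ranges over the positive integers, $(t-\ell,t+\ell]$ runs once through the dyadic intervals $(a2^e,(a+1)2^e]$ with $a\ge0$ and $e\ge1$. Two points $u<v$ lie in different halves of exactly one of these, the smallest that contains both. Hence a pair with points $u<v$ is added exactly once, in one of the iterations $u,\dots,v-1$. When we read $D$ in iteration $t$, every pair with both points in $(0,t]$ has therefore been added, and no pair with neither point in $(0,t]$ has. By Observation~\ref{obs:cut}, this covers all pairs of shift $h(t)$.
\end{proof}

{\bf Running time.}
We perform the additions of one iteration together. Let $U=\{i: r_i\in(t-\ell,t]\}$ and $V=\{j: b_j\in(t,t+\ell]\}$. The pairs whose red point is on the left contribute to $D[d]$ the coefficient of $z^d$ in
\[
\sum_{i\in U}\sum_{j\in V}(x_{b_j}-x_{r_i})^p\,z^{j-i}
=\sum_{c=0}^{p}\binom pc\Bigl(\sum_{i\in U}(-x_{r_i})^c\,z^{-i}\Bigr)\Bigl(\sum_{j\in V}x_{b_j}^{\,p-c}\,z^{j}\Bigr).
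\]
Each of $U$ and $V$ consists of at most $\ell$ consecutive integers, so each factor is a power of $z$ times a polynomial of degree less than $\ell$. We compute the $p+1$ products one at a time by FFT and add them to $D$. In passing from $c$ to $c+1$, each coefficient is updated by $O(1)$ multiplications and divisions. This takes $O(p\,\ell\log(2\ell))$ time and $O(\ell)$ working space. The pairs whose blue point is on the left are handled symmetrically.

Each power of two $\ell\le2n$ occurs in at most $2n/\ell$ iterations, which together take $O(p\,n\log n)$ time. The sweep thus takes $O(p\,n\log^2n)$ time and $O(n)$ space. With Lemmas~\ref{lem:additive} and~\ref{lem:sweep}, this proves Theorem~\ref{thm:weights}.

\section{A Greedy Algorithm for $k$-Partial $p$-Wasserstein Distance}\label{sec:algorithm}

We now derive Theorem~\ref{thm:main} from Theorem~\ref{thm:weights}. Call a set of $2k$ points \emph{optimal} if it is the set of points covered by some minimum-cost $k$-matching. We begin with the classical fact behind the Hungarian algorithm, which holds for arbitrary costs.

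\begin{lemma}\label{lem:nested}
For $k<n$, every optimal set $S$ of $2k$ points is contained in an optimal set of $2k+2$ points.
\end{lemma}
\begin{proof}
Let $M$ be a minimum-cost $k$-matching covering $S$, and let $N$ be a minimum-cost $(k+1)$-matching. The components of the symmetric difference $M\oplus N$ are alternating paths and cycles, so one of them is a path $P$ with one more edge from $N$ than from $M$. Then $M\oplus P$ and $N\oplus P$ are matchings of sizes $k+1$ and $k$ with total cost $C_k+C_{k+1}$. The second costs at least $C_k$. Hence the first, which covers $S$, costs at most $C_{k+1}$.
\end{proof}

{\bf Optimal sets as lightest sets.}
A \emph{run} of a set $S$ of points is a maximal interval contained in $S$. We call $S$ \emph{run-balanced} if all its runs are balanced.

\begin{lemma}\label{lem:lightest}
The optimal sets of $2k$ points are exactly the lightest run-balanced sets of $2k$ points, and their weight is $C_k$.
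\end{lemma}
\begin{proof}
Let $S$ be a run-balanced set of $2k$ points. Matching each run in order gives a $k$-matching that covers $S$ and, by Lemma~\ref{lem:additive}, costs $g(S)$. Thus $g(S)\ge C_k$, and equality implies that $S$ is optimal.

Conversely, let $S$ be the set covered by a minimum-cost $k$-matching $M$. Suppose that $u<y<v$ for a pair $\{u,v\}\in M$ and a point $y\notin S$. By symmetry, assume that $y$ has the color of $u$. Points of one color have distinct coordinates, so $x_u<x_y\le x_v$, and replacing $u$ by $y$ makes $M$ cheaper, a contradiction. Hence every pair of $M$ lies within a run of $S$, and $M$ matches each run $I$ perfectly. So $S$ is run-balanced, and $C_k\ge\sum_I w^p(I)=g(S)$.
\end{proof}

{\bf The algorithm.}
Compute the weights and put the points $1,\dots,2n$ in a list. For $k=1,\dots,n$, do the following.
\begin{compactenum}
\item \textbf{Delete.} Among all neighbors $u,v$ in the current list that have different colors, choose two that minimize $g(u)+g(v)$, breaking ties arbitrarily, and delete them.
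\item \textbf{Report.} Output $g(S_k)$, where $S_k$ is the set of all points deleted so far.
\end{compactenum}

{\bf Correctness.}
We show by induction that $S_k$ is optimal, starting from $S_0=\emptyset$. Let $k<n$ and let $S_k$ be optimal, hence run-balanced. Consider two further points $u,v$. Each run of $S_k\cup\{u,v\}$ consists of whole runs of $S_k$, which are balanced, and a subset of $\{u,v\}$. So $S_k\cup\{u,v\}$ is run-balanced if and only if $u$ and $v$ have different colors and lie in the same run. They lie in the same run exactly when they are neighbors in the current list.

The algorithm therefore chooses $S_{k+1}$ as a lightest run-balanced superset of $S_k$ with $2k+2$ points. By Lemmas~\ref{lem:nested} and~\ref{lem:lightest}, one of these supersets is optimal and has weight $C_{k+1}$. By Lemma~\ref{lem:lightest} again, $S_{k+1}$ is optimal and $g(S_{k+1})=C_{k+1}$.

The order of deletion also encodes the matchings: a minimum-cost $k$-matching is obtained by matching $S_k$ in order.

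{\bf Running time.}
We keep the list doubly linked, and store neighbors of different colors in a binary heap with key $g(u)+g(v)$. Keys never change, and neighbors remain neighbors until one of them is deleted. An extracted entry that contains a deleted point is simply discarded. Each round creates at most one new entry, so there are fewer than $3n$ entries in all. Given the weights, the algorithm thus takes $O(n\log n)$ time and $O(n)$ space. Together with Theorem~\ref{thm:weights}, this proves Theorem~\ref{thm:main}.

\appendix

\section{Repeated Points}

Theorem~\ref{thm:main} concerns sets, and its proof allows $B$ and $R$ to intersect. The same bounds hold for multisets. Give the pair $\{u,v\}$ the vector cost $(|x_u-x_v|^p,\,|u-v|^p)$, add costs componentwise, and compare them lexicographically.

Section~\ref{sec:weights} does not use distinctness. Running it once with the coordinates $x_t$ and once with the coordinates $t$ gives vector weights. They satisfy Lemma~\ref{lem:additive}, because matching in order minimizes both components.

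Section~\ref{sec:algorithm} only adds and compares costs, and uses distinctness only when $u$ is replaced by $y$ in Lemma~\ref{lem:lightest}. This replacement does not raise the first component and strictly lowers the second, so the argument still applies. The first components of the reported values are $C_1,\dots,C_n$.

\end{document}
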